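\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\calclayout

\begin{document}
\title[Fluctuations of Pareto hull peeling]{Order of the fluctuations in Pareto hull peeling and orthogonal convex layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Pareto hull peeling, for a polygonal norm, of $n$ uniform points in a planar convex body. When the boundary is $C^1$, we prove that the depth of an interior location differs by $O(\log^3 n)$ from the minimum of finitely many longest chain lengths. It follows that the depth converges to its Hamilton--Jacobi limit at rate $n^{-1/3}$, up to a logarithm, and that this exponent is optimal. For these norms and domains, this answers the question of rates raised by Bou-Rabee and Morfe.

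We also identify limit laws. The number of orthogonal convex layers of $n$ uniform points in a square has mean $\sqrt n+O(n^{1/6})$ and variance of order $n^{1/3}$. After centring and scaling it converges to $\min\{\chi_1+\chi_3,\chi_2+\chi_4\}$, where the $\chi_j$ are independent GUE Tracy--Widom variables.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model in brief}
Call a point of a finite set $X\subset\R^2$ \emph{exposed} if one of the four open quadrants with apex at that point contains no point of $X$. Delete all exposed points, and repeat until nothing is left. The successive deleted sets are the \emph{orthogonal}, or \emph{rectilinear}, \emph{convex layers} of $X$ \cite{OSW,PRSU}. With half-planes in place of quadrants one obtains the usual convex layers.

Both procedures are instances of \emph{Pareto hull peeling}, which is defined for any norm on the plane. Quadrants correspond to $\|\cdot\|_1$, and half-planes to strictly convex norms. Bou-Rabee and Morfe \cite{BM} showed that, when the unit ball has a facet, the depth function of $n$ random points grows like $\sqrt n$ and has a deterministic limit. The limit solves a Hamilton--Jacobi equation which is neither convex nor coercive. Their theorem gives no rate, and they raise the problem of finding one \cite[Section 1.2]{BM}. To our knowledge, no rate and no fluctuation result has been proved since.

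This paper treats both questions for polygonal norms and uniform samples from convex bodies. The obstacle is that depth is the value of a two-player game. At each move one player selects a cone at the current position, and the other jumps to a sample point in that cone. The first player wants the game to be short and the second wants it to be long. If the first player always selects the same cone, the game becomes a longest chain problem, and this gives an upper bound on the depth. However, she may change cones at each of about $\sqrt n$ moves. We show that all these changes together gain her only $O(\log^3 n)$.

\subsection{Longest chains and KPZ exponents}
Peeling with a single quadrant produces Hammersley's lines \cite{Ham}, and the number of layers is the length of a longest increasing subsequence. For a unit Poisson process in a rectangle of area $a$, this length is asymptotic to $2\sqrt a$ \cite{LS,VK,AD}. Baik, Deift and Johansson \cite{BDJ} proved that its fluctuations have order $a^{1/6}$ and follow the GUE Tracy--Widom law. The point-to-line version has the GOE law \cite{BR,PS}. These are basic examples of Kardar--Parisi--Zhang (KPZ) behaviour.

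We also use the probabilistic approach to this model. Adding Poisson sources and sinks on the axes makes it stationary, and the stationary model has a Burke property. Cator and Groeneboom \cite{CG1,CG2} used this to derive the cube-root exponent. Cator and Pimentel \cite{CP} bounded local increments of the original model by stationary ones, and Section \ref{sec:burke} is an application of their method.

Limit laws built from several independent Tracy--Widom variables are known at shocks of last passage percolation \cite{FN}. There the passage time is exactly a maximum of two passage times. In peeling a minimum appears, and it holds only approximately.

\subsection{Continuum limits of peeling}
Calder, Esedo\=glu and Hero \cite{CEH} found the Hamilton--Jacobi limit of single-cone peeling, also called nondominated sorting. Calder \cite{Cal} gave a direct proof, and Cook and Calder \cite{CC} obtained rates. Convex hull peeling behaves differently: it has order $n^{2/3}$ layers \cite{Dal} and converges to a curvature flow \cite{CS}.

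The recursion for the depth on which we rely is taken from \cite{BM}. Our Proposition \ref{prop:polygon} is a quantitative form of the touching arguments of \cite{Cal,BM}. The main new step is an induction on scales which combines that proposition with the Burke property.

\subsection{Organisation of the paper}
Section \ref{sec:model} defines the model and states the results. Section \ref{sec:lln} proves a law of large numbers with a first, non-optimal rate. Section \ref{sec:burke} shows that longest chain lengths are almost linear on all scales above $\log n$. The comparison between depth and chain length is proved in Section \ref{sec:comp}. The optimal rate and the limit laws are deduced in Section \ref{sec:laws}.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm and $B(x,r)$ for a closed ball. Constants $C,c>0$ may change between occurrences and never depend on $n$. A statement holds \emph{with overwhelming probability} (w.o.p.) if, for every $A>0$, its constants $C$ can be chosen so that it has probability at least $1-n^{-A}$ for all large $n$. The maximum of the empty set is $0$.

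\section{The model and the main results}\label{sec:model}

\subsection{Peeling by cones}
Let $Q_1,\dots,Q_m$ be open convex cones in $\R^2$, each with opening in $(0,\pi)$. Their duals are $Q_j^*=\{\xi:\ip{\xi}{v}\ge0\text{ for all }v\in Q_j\}$. We assume that
\begin{equation}\label{eq:tile}
Q_1^*,\dots,Q_m^*\text{ cover }\R^2\text{ and have pairwise disjoint interiors.}
\end{equation}
For a finite set $X$, put $X^{(1)}=X$ and
\[
S_k=\{z:(z+Q_j)\cap X^{(k)}\ne\emptyset\text{ for every }j\},\qquad X^{(k+1)}=X\cap S_k .
\]
The sets $S_k$ decrease, and \eqref{eq:tile} gives $S_k\subset\inte\conv X^{(k)}$, so the process terminates. The \emph{depth} of $z$ is $h(z)=\#\{k\ge1:z\in S_k\}$. The \emph{number of layers} $D$ is the number of non-empty sets $X^{(k)}$. Directly from the definitions,
\begin{equation}\label{eq:dpp}
h(z)=\min_j h_j(z),\qquad h_j(z):=\max\{h(q)+1:q\in X\cap(z+Q_j)\}.
\end{equation}
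Both $h$ and $D$ are non-decreasing in $X$, and $\max h\le D\le\max h+1$. We will often use that
\begin{equation}\label{eq:mono}
h_j(z)\ge h_j(x)\ge h(x)\qquad\text{whenever }x\in z+\overline{Q}_j .
\end{equation}

Given a polygonal norm, traverse the boundary of its unit ball counterclockwise. To the side from $v$ to $v'$ attach the open cone spanned by $v$ and $-v'$. The dual cones are the cones over the sides, rotated by a right angle, so \eqref{eq:tile} holds. By \cite[Section 2]{BM}, $h$ is then the height function of Pareto hull peeling. The recursion in \cite{BM} also involves half-planes, which are redundant here because each contains one of the cones. The norm $\|\cdot\|_1$ gives the four quadrants.

A \emph{$j$-chain from $z$} is a sequence $q_1,\dots,q_k$ in $X$ with $q_1\in z+Q_j$ and $q_{p+1}\in q_p+Q_j$ for $p<k$. Let $L_j(z)$ be the maximal length of such a chain. Induction in \eqref{eq:dpp} gives $h_j\le L_j$, and hence
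\begin{equation}\label{eq:trivial}
h(z)\le M(z):=\min_j L_j(z).
\end{equation}

\subsection{Statement of the results}
Let $K$ be a compact convex set of area one, and let $X$ consist of $n$ independent uniform points in $K$. We write $h_n$, $M_n$ and $D_n$ for the corresponding quantities.

Let $R_j(x,y)=(x+Q_j)\cap(y-Q_j)$, an open parallelogram, and define
\[
\varphi_j(v)=2\sqrt{\operatorname{area}R_j(0,v)},\qquad u_j(z)=\max_{w\in K}\varphi_j(w-z),\qquad u=\min_j u_j .
\]
For $z\in\inte K$ the maximiser in $u_j(z)$ is unique (Section \ref{sec:shape}), and we call it $w_j(z)$. The first result gives a rate for every convex body. For polygonal norms, convergence without a rate is due to \cite{BM}.

\begin{theorem}\label{thm:lln}
Let $K'\subset\inte K$ be compact. Then w.o.p., for all $z\in K'$,
\[
-Cn^{-1/7}(\log n)^{6/7}\le n^{-1/2}h_n(z)-u(z)\le Cn^{-1/3}(\log n)^{2/3}.
\]
\end{theorem}

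An index $j$ is \emph{active} at $z$ if $u_j(z)=u(z)$. A point $z\in\inte K$ is \emph{regular} if $K$ has a unique supporting line at $w_j(z)$ for every active $j$. When $\partial K$ is $C^1$, all interior points are regular. By the \emph{square case} we mean that $K=[-\frac12,\frac12]^2$ and the cones are the quadrants. Our main theorem says that \eqref{eq:trivial} is almost an equality.

\begin{theorem}\label{thm:main}
Let $K'\subset\inte K$ be compact. Assume that every point of $K'$ is regular, or that we are in the square case. Then w.o.p.
\[
0\le M_n(z)-h_n(z)\le C(\log n)^3\qquad\text{for all }z\in K'.
\]
\end{theorem}

This determines the exponent in the rate of convergence.

\begin{theorem}\label{thm:rate}
Under the assumptions of Theorem \ref{thm:main}, w.o.p.
\[
\sup_{z\in K'}|n^{-1/2}h_n(z)-u(z)|\le Cn^{-1/3}(\log n)^{2/3}.
\]
Conversely, for every $z\in K'$,
\[
\liminf_{n\to\infty}\P\{n^{-1/2}h_n(z)-u(z)\ge n^{-1/3}\}>0 .
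\]
If $\partial K$ is $C^1$, then w.o.p. $|D_n-\sqrt n\max_Ku|\le Cn^{1/6}(\log n)^{2/3}$.
\end{theorem}

For orthogonal convex layers we obtain exact limit laws in two geometries.

\begin{theorem}\label{thm:law}
Let the cones be the quadrants. For independent, identically distributed $\chi_1,\dots,\chi_4$, put $\zeta=\min\{\chi_1+\chi_3,\chi_2+\chi_4\}$.
\begin{enumerate}
\item[(a)] Let $K=[-\frac12,\frac12]^2$, and let the $\chi_j$ have the GUE Tracy--Widom law. Then
\[
\frac{D_n-\sqrt n}{2^{-4/3}n^{1/6}}\longrightarrow\zeta
\]
in distribution and with all moments. In particular, $\Var(D_n)\sim2^{-8/3}\Var(\zeta)\,n^{1/3}$. Moreover, for $z\in\inte K$,
\[
\frac{h_n(z)-\sqrt n\,u(z)}{(\sqrt n\,u(z)/2)^{1/3}}\longrightarrow\min_{j\text{ active at }z}\chi_j\qquad\text{in distribution.}
\]
\item[(b)] Let $K=\{\|z\|_1\le2^{-1/2}\}$, and let the $\chi_j$ have the GOE Tracy--Widom law. Then
\[
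\frac{D_n-\sqrt{n/2}}{2^{-13/6}n^{1/6}}\longrightarrow\zeta\qquad\text{in distribution.}
\]
\end{enumerate}
\end{theorem}

In the square, one index is active off the axes, two are active on the axes away from the origin, and four at the origin. After a rotation, part (b) describes $\|\cdot\|_\infty$ peeling of a square.

\begin{remark}
We do not treat non-uniform densities, norms with curved parts, or the boundary layer of $K$. We also do not know whether Theorem \ref{thm:main} extends to all convex bodies. For quadrants and a triangle $\{0\le x\le y\le c\}$, the transversality in Lemma \ref{lem:trans} fails along an initial part of the ray $y=(1+\sqrt2)^2x$.
\end{remark}

\section{Law of large numbers}\label{sec:lln}

\subsection{The shape functions}\label{sec:shape}
After an area-preserving linear map, $Q_j$ is the positive quadrant and $\varphi_j(v)=2\sqrt{v_1v_2}$ on it. By the Cauchy--Schwarz inequality,
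\[
\varphi_j(v+v')\ge\varphi_j(v)+\varphi_j(v')\qquad(v,v'\in\overline Q_j),
\]
with equality only if $v$ and $v'$ are linearly dependent. Hence $u_j$ is continuous on $\R^2$, concave on $K$ and positive on $\inte K$. For $z\in\inte K$, the maximiser $w_j=w_j(z)$ is unique, lies on $\partial K$ and depends continuously on $z$. The same inequality gives
\begin{equation}\label{eq:segment}
u_j(p)+\varphi_j(p-z)\le u_j(z)\qquad\text{for }p\in K\cap(z+\overline Q_j),
\end{equation}
with equality if and only if $p$ lies on the segment $[z,w_j]$.

For $z\in\inte K$ put
\[
d_j=\frac{w_j-z}{u_j(z)},\qquad\xi_j=\nabla\varphi_j(d_j)\in\inte Q_j^* .
\]
Then $\varphi_j(d_j)=1$, and $\xi_j$ is an outer normal to $K$ at $w_j$. The concave function $u_j$ is touched from below at $z$ by $\varphi_j(w_j-\cdot)$, so $\nabla u_j(z)=-\xi_j$. Also,
\begin{equation}\label{eq:amgm}
\ip{\xi_j}{v}\ge\varphi_j(v)\quad\text{on }\overline Q_j,\text{ with equality exactly on the ray through }d_j .
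\end{equation}
Finally, we record the standard identity
\begin{equation}\label{eq:dual}
\max\{-\ip{\xi}{v}:v\in\overline Q_i,\ |v|\le1\}=\dist(\xi,Q_i^*).
\end{equation}
By \eqref{eq:tile}, this is positive if $\xi\in\inte Q_j^*$ and $i\neq j$.

\subsection{The Poisson model}
Until the end of Section \ref{sec:comp}, $Y$ is a unit Poisson process on $\R^2$ and $X=Y\cap NK$, where $N$ is large. We use the abbreviations
\[
\ell=\log N,\qquad\omega=N^{1/3}\ell^{2/3},
\]
and ``w.o.p.'' refers to $n=N^2$. When $N^2=n$ is an integer, the event that $X$ has exactly $n$ points has probability at least $c/N$. Therefore a statement about $X$ that holds w.o.p. in the Poisson model also holds w.o.p. for $n$ uniform points, after rescaling by $N$.

Let $G_j(x,y)$ be the length of a longest $j$-chain from $x$ made of points of $Y\cap R_j(x,y)$. If this parallelogram has area $a$, then $G_j(x,y)$ has the law of the Poisson longest increasing subsequence length $G_a$. By \cite{BDJ}, $(G_a-2\sqrt a)/a^{1/6}$ converges in distribution to the GUE Tracy--Widom law. The tail estimates of \cite[Lemma 7.1]{BDJ} imply that, for $a\ge1$ and $t\ge0$,
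\begin{equation}\label{eq:tail}
\P\{|G_a-2\sqrt a|\ge t\}\le C\exp\big(-c\min\{t^{3/2}a^{-1/4},t\}\big).
\end{equation}

Let $\cE$ be the event that, for every $j$ and all $x,y\in NK$,
\begin{gather}
|G_j(x,y)-\varphi_j(y-x)|\le C\big(\varphi_j(y-x)^{1/3}\ell^{2/3}+\ell\big),\label{eq:E1}\\
R_j(x,y)\text{ meets }Y\text{ if its area is at least }C\ell.\label{eq:E2}
\end{gather}
This event holds w.o.p. Indeed, every $R_j(x,y)$ lies between two parallelograms with vertices on a grid of mesh $N^{-2}$ aligned with $Q_j$. There are polynomially many of these, and a union bound applies. By Young's inequality, the right side of \eqref{eq:E1} is at most $\e\varphi_j(y-x)+C_\e\ell$ for every $\e>0$.

If $q$ belongs to a longest $j$-chain from $y$, then
\begin{equation}\label{eq:geo}
L_j(y)-L_j(q)\le1+G_j(y,q).
\end{equation}

\begin{lemma}\label{lem:L}
On $\cE$ the following hold for every $j$.
\begin{enumerate}
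\item[(a)] $L_j(Nz)\le Nu_j(z)+C\omega$ for all $z\in K$.
\item[(b)] $L_j(Nz)=Nu_j(z)+o(N)$, uniformly on compact subsets of $\inte K$.
\item[(c)] Let $z_0\in\inte K$. Suppose that $K$ has a unique supporting line at $w_j(z_0)$, or that we are in the square case. Then $L_j(Nz)\ge Nu_j(z)-C\omega$ for all $z$ in a neighbourhood of $z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply \eqref{eq:geo} and \eqref{eq:E1} with $q$ the last point of a longest chain.

Now fix $z_0\in\inte K$, and put $w=w_j(z_0)$ and $z_s=w+s(z_0-w)$. For $s>0$ the segment $[z_0,z_s]$ lies in $\inte K$. It can be cut into finitely many pieces $[x,y]$ such that the closure of each $R_j(x,y)$ lies in $\inte K$. This remains true after a small translation. Concatenating chains gives
\[
L_j(Nz)\ge(1-s)Nu_j(z_0)-C_s\omega
\]
for $z$ near $z_0$. Together with (a) and compactness, this proves (b).

In (c), first suppose that the supporting line is unique. Its normal $\xi_j$ lies in $\inte Q_j^*$, so both edges of $w-Q_j$ enter $\inte K$. For small $s$, the three vertices of $R_j(z_s,w)$ other than $w$ therefore lie in $\inte K$. Thus the whole segment $[z_0,w]$ has a finite subdivision whose parallelograms lie in $K$. By continuity of $w_j$, the same proportions work for $[z,w_j(z)]$ when $z$ is near $z_0$. In the square case a single parallelogram suffices. Now concatenate chains and use \eqref{eq:E1}.
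\end{proof}

\subsection{A lower bound for the depth}
Let $d_j\in Q_j$ be any vectors with $\varphi_j(d_j)=1$, and put $\Pi=\conv\{d_1,\dots,d_m\}$. By \eqref{eq:tile}, each $\xi\ne0$ satisfies $\ip{\xi}{d_j}>0$ for some $j$. Hence $0\in\inte\Pi$.

\begin{proposition}\label{prop:polygon}
Suppose that $B(0,1/\Lambda)\subset\Pi\subset B(0,\Lambda)$. On $\cE$, the following holds for large $N$ and all $z\in\R^2$, $r>0$, $a\in\R$. If $z+r\Pi\subset NK$ and $h\ge a$ on $z+r\Pi$, then
\[
h(z)\ge a+r-Cr^{5/7}\ell^{6/7}.
\]
The constant depends on $\Pi$ only through $\Lambda$.
\end{proposition}

\begin{proof}
Put $P=z+r\Pi$ and $\e=C_0(\ell^3/r)^{2/7}$, where $C_0\ge1$ will be chosen last. We may assume $\e\le1/2$, since otherwise the claim follows from $h(z)\ge a$. In particular, $\e r\ge\ell^3$.

Let $\gamma_0$ be the gauge function of $\Pi$. Convolve it with an even smooth probability density, rescaled to have support in $B(0,\e r/\Lambda)$, and call the result $\gamma$. Then
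\[
\gamma_0\le\gamma\le\gamma_0+\e r,\qquad|\nabla\gamma|\le\Lambda,\qquad\|D^2\gamma\|\le\frac C{\e r},\qquad\ip{\nabla\gamma}{d_j}\le1 .
\]
The last bound comes from $\gamma_0(x+td_j)\le\gamma_0(x)+t$ for $t\geq0$. Define
\[
\psi(x)=a+(1-\e)\big(r-\e r-\gamma(x-z)\big).
\]
Since $\psi(z)\ge a+r-3\e r$, it suffices to prove that $h\ge\psi$ on $P$.

Suppose instead that $\mu=\inf_P(h-\psi)<0$. Choose $y\in P$ with $h(y)-\psi(y)<\min\{0,\mu+\frac12\}$. Then $\psi(y)>a$, which implies $B(y,\e r/\Lambda)\subset P$. Write $g=\nabla\psi(y)$, so that $|g|\le\Lambda$ and $\ip{g}{d_j}\ge-(1-\e)$ for all $j$. By Taylor's formula,
\begin{equation}\label{eq:touch}
h(x)-h(y)>\ip{g}{x-y}-\frac12-\frac{C|x-y|^2}{\e r}\qquad\text{for }x\in B(y,\e r/\Lambda).
\end{equation}
Fix $j$ with $h(y)=h_j(y)$. By \eqref{eq:dpp},
\begin{equation}\label{eq:drop}
h(q)\le h(y)-1\qquad\text{for all }q\in X\cap(y+Q_j).
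\end{equation}

\emph{Step 1: the vector $-g$ lies well inside $Q_j^*$.} Let $e,e'$ be the unit vectors along the edges of $Q_j$. By \eqref{eq:E2}, for a suitable $C_1$ the parallelogram
\[
y+(0,C_1\ell)\,e+\big(0,\tfrac1{8\Lambda}\big)\,e'
\]
contains a point $q$ of $X$. Put $\kappa=1/(8C_1\ell)$. If $\ip ge\ge-\kappa$, then $\ip g{q-y}\ge-1/4$. The quadratic term in \eqref{eq:touch} is $O(1/\ell)$ at $q$, so $h(q)>h(y)-1$. This contradicts \eqref{eq:drop}.

Hence $\ip ge<-\kappa$, and likewise $\ip g{e'}<-\kappa$. It follows that $B(-g,\kappa)\subset\inte Q_j^*$. By \eqref{eq:tile} and \eqref{eq:dual}, for each $i\ne j$ there is a unit vector $v_i\in\overline Q_i$ with $\ip g{v_i}\ge\kappa$.

\emph{Step 2: near $y$, only the cone $Q_j$ matters.} Put $\tau=c_1\e^2r/\ell^2$, with $c_1$ small. Then
\[
\frac{\tau^2\ell^2}{\e r}=c_1\e\tau,\qquad\frac{\e\tau}{\tau^{1/3}\ell^{2/3}}=c_1^{2/3}C_0^{7/3},\qquad\frac{\e\tau}{\ell}\ge c_1C_0^{7/2}.
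\]
We first choose $c_1$ so that the quadratic term in \eqref{eq:touch} is at most $\e\tau/4$ at the points used below. All of them are within distance $C\tau\ell$ of $y$, and hence lie in $B(y,\e r/\Lambda)$. We then choose $C_0$ so large that $\e\tau\ge\ell$ and that \eqref{eq:E1} provides a $j$-chain $q_1,\dots,q_k$ in $R_j(y,y+\tau d_j)$ with
\[
k\ge(1-\e/4)\tau .
\]

Let $q$ be a point of this chain, so that $|q-y|\le C\tau$. For $i\ne j$ put $x=q+C_2\tau\kappa^{-1}v_i$, where $C_2$ is a constant large enough that $\ip g{x-y}\ge2\tau$. Then \eqref{eq:touch} gives $h(x)>h(y)$. By \eqref{eq:mono} and \eqref{eq:drop},
\[
h_i(q)\ge h(x)>h(y)>h(q).
\]
Therefore $h(q)=h_j(q)$ at every point of the chain. Applying \eqref{eq:dpp} along the chain gives $h(y)\ge h(q_k)+k$.

On the other hand, $-g\in Q_j^*$ and $y+\tau d_j-q_k\in Q_j$. Hence $\ip g{q_k-y}\ge\tau\ip g{d_j}\ge-(1-\e)\tau$, and \eqref{eq:touch} yields
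\[
-(1-\e/4)\tau\ge h(q_k)-h(y)>-(1-\e)\tau-\tfrac12-\e\tau/4 .
\]
This says that $\e\tau<1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
The upper bound follows from \eqref{eq:trivial} and Lemma \ref{lem:L}(a). For $z\in K'$, form $\Pi$ from the vectors $d_j$ of Section \ref{sec:shape}. By continuity, one value of $\Lambda$ works throughout $K'$. Since $z+u(z)d_j\in[z,w_j]$ for every $j$, we have $z+u(z)\Pi\subset K$. Proposition \ref{prop:polygon}, with $a=0$ and $r=Nu(z)$, shows that on $\cE$
\begin{equation}\label{eq:lln}
h(Nz)\ge Nu(z)-CN^{5/7}\ell^{6/7}\qquad\text{for all }z\in K'.\qedhere
\end{equation}
\end{proof}

We note one more consequence in the square case. The maps $(x,y)\mapsto(tx,y/t)$ preserve the quadrants, the functions $\varphi_j$, and the estimates \eqref{eq:E1} and \eqref{eq:E2}. The proof of Proposition \ref{prop:polygon} used these estimates only inside $P$. We may therefore map any axis-parallel rectangle to a square and take $\Pi=[-\frac12,\frac12]^2$. Thus, on $\cE$, the centre $x$ of every axis-parallel rectangle of area $\alpha$ in $NK$ satisfies
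\begin{equation}\label{eq:thin}
h(x)\ge\tfrac12\sqrt\alpha-C\ell^3 .
\end{equation}

\section{Burke's property and local increments}\label{sec:burke}

\begin{proposition}\label{prop:lin}
Let $z_0\in\inte K$ and $\e>0$, and let $\xi_j$ be evaluated at $z_0$. There is $\delta>0$ such that w.o.p., for every $j$ and all $x,y\in B(Nz_0,\delta N)$,
\begin{equation}\label{eq:lin}
|L_j(y)-L_j(x)+\ip{\xi_j}{y-x}|\le\e|y-x|+C\ell .
\end{equation}
\end{proposition}

\begin{proof}
Fix $j$. An area-preserving affine map lets us assume that $Q_j=(-\infty,0)^2$, that $d_j=-(\frac12,\frac12)$, and that $z_0=(b,b)$ with $b>0$ so small that $[0,2b]^2\subset\inte K$. Then $\xi_j=-(1,1)$. The segment $[z_0,w_j]$ passes through the origin.

Parametrise the two positive half-axes by $\beta(s)=(s,0)$ for $s\ge0$ and $\beta(s)=(0,-s)$ for $s<0$. Let $\bar G(p,y)$ be the length of a longest increasing sequence of points of $Y$ in $(p_1,y_1]\times(p_2,y_2]$. Let $\bar L(y)$ be the length of a longest increasing sequence of points of $X$ that are coordinatewise at most $y$. These differ from $G_j(y,p)$ and $L_j(y)$ by at most one. For boundary data $f$ and $y\in[0,2bN]^2$, put
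\[
H_f(y)=\max_{s:\,\beta(s)\le y}\{f(s)+\bar G(\beta(s),y)\}.
\]
Splitting a sequence where it enters the open positive quadrant shows that $\bar L=H_f$ with $f=\bar L\circ\beta$.

Next, place Poisson processes of rates $\lambda$ and $1/\lambda$ on the horizontal and vertical half-axes, independent of each other and of $Y$. Let $H^\lambda=H_f$, where $f(s)$ counts their points between $0$ and $\beta(s)$. This is Hammersley's process with sources and sinks. We use the following consequence of its Burke property \cite{CG1}: the increments of $H^\lambda$ form a Poisson process of rate $\lambda$ along each horizontal line, and of rate $1/\lambda$ along each vertical line.

We also use the comparison argument of \cite[Lemma 1]{CP}. Let $y_1'\ge y_1$ and $y_2'\le y_2$. Suppose that $s$ is a maximiser for $H_f(y')$, that $s'$ is a maximiser for $H_{\tilde f}(y)$, and that $s\le s'$. Optimal paths from $\beta(s)$ to $y'$ and from $\beta(s')$ to $y$ must meet. Exchanging their tails gives
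\[
\bar G(\beta(s),y')+\bar G(\beta(s'),y)\le\bar G(\beta(s),y)+\bar G(\beta(s'),y').
\]
Adding $f(s)+\tilde f(s')$ to both sides, we obtain
\begin{equation}\label{eq:cross}
H_f(y')-H_f(y)\le H_{\tilde f}(y')-H_{\tilde f}(y).
\end{equation}

Take $\lambda=1+\e$. We locate the maximisers for $\bar L$, $H^\lambda$ and $H^{1/\lambda}$. Divide $s$, $y$ and the maximised expressions by $N$. By \eqref{eq:E1}, Lemma \ref{lem:L}(b) and Poisson tail bounds, w.o.p. these expressions are uniformly close to continuous deterministic functions of $(s,y)$. At $y=z_0$ the functions are as follows.
\begin{itemize}
\item For $\bar L$, the function is $u_j(\beta(s))+2\sqrt{b(b-|s|)}$. By \eqref{eq:segment}, its unique maximiser is $0$.
\item For $H^\lambda$, it is $\lambda s^++\lambda^{-1}s^-+2\sqrt{b(b-|s|)}$, where $s^\pm=\max\{\pm s,0\}$. Its unique maximiser is $s_*=b(1-\lambda^{-2})>0$.
\item For $H^{1/\lambda}$, by symmetry, the unique maximiser is $-s_*$.
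\end{itemize}
Hence there is $\delta>0$ such that w.o.p., at all points of $B(Nz_0,3\delta N)$, the maximisers lie in
\[
[-s_*N/2,\,s_*N/2],\qquad(s_*N/2,\infty),\qquad(-\infty,-s_*N/2),
\]
respectively. For $y,y'$ in this ball, ordered as above, \eqref{eq:cross} gives
\[
H^{1/\lambda}(y')-H^{1/\lambda}(y)\le\bar L(y')-\bar L(y)\le H^\lambda(y')-H^\lambda(y).
\]

By the Burke property, the increment of $\bar L$ along a horizontal or vertical segment of length $t$ therefore lies between Poisson variables with means $t/\lambda$ and $\lambda t$. A union bound shows that w.o.p. this increment is within $2\e t+C\ell$ of $t$, for all such segments with integer endpoints in the ball. Any two integer points of $B(Nz_0,\delta N+2)$ are joined by two such segments. The monotonicity of $\bar L$ extends the estimate to all points of $B(Nz_0,\delta N)$. Undoing the affine map and renaming $\e$ and $\delta$ gives \eqref{eq:lin}.
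\end{proof}

\section{Comparison of the depth with longest chains}\label{sec:comp}

Throughout this section we fix $z_0\in\inte K$ and assume that $z_0$ is regular or that we are in the square case. Let $J$ be the set of active indices at $z_0$. The vectors $w_j,d_j,\xi_j$ and the polygon $\Pi$ are evaluated at $z_0$.

\subsection{Transversality}
The next lemma says that an optimal $j$-chain moves away from the places where another cone competes with $Q_j$.

\begin{lemma}\label{lem:trans}
Let $i\ne j$, and write $z_s=w_j+s(z_0-w_j)$.
\begin{enumerate}
\item[(a)] If $j\in J$ and $0<s<1$, then $u_i(z_s)>u_j(z_s)=su(z_0)$.
\item[(b)] If $i\in J$, then $\ip{\xi_i}{d_j}<1$.
\item[(c)] If $j\in J$ and $0<s<1$, there is $x\in(z_s+Q_i)\cap\inte K$ with $u(x)>u_j(z_s)$. When $z_0$ is regular, this also holds for $s=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:segment}, $u_j(z_s)=su_j(z_0)$. By \eqref{eq:dual}, there is $v\in Q_i$ with $\ip{\xi_j}v<0$.

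Suppose that $z_0$ is regular and $j\in J$. Then $w_j+tv\in\inte K$ for small $t>0$. This proves (c) for $s=0$, and shows that $u_i(w_j)>0$. Part (a) follows from concavity:
\[
u_i(z_s)\ge su_i(z_0)+(1-s)u_i(w_j)>su(z_0).
\]
In the square case, choose coordinates with $K=[0,1]^2$, $w_j=0$ and $z_0=(a,b)$. Then $u_i(z_s)^2/4$ is the product of one of $sa,1-sa$ and one of $sb,1-sb$, and at least one factor is of the second kind. Since $1-sa>s(1-a)$ and $1-sb>s(1-b)$, we get $u_i(z_s)>su_i(z_0)\geq su(z_0)$. This proves (a).

For (b), concavity of $u_i$ gives
\[
u_i(z_s)\le u(z_0)-(1-s)u_j(z_0)\ip{\xi_i}{d_j}.
\]
If $j\in J$, combine this with (a). If $j\notin J$, take $s=0$ and use $u_i\ge0$ and $u_j(z_0)>u(z_0)$.

For (c) with $0<s<1$, take $x=z_s+tv$ with $t>0$ small. Since $\nabla u_j(z_s)=-\xi_j$, we have $u_j(x)>u_j(z_s)$. By (a) and continuity, all the other shape functions also exceed $u_j(z_s)$ at $x$.
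\end{proof}

\subsection{The distant part of a chain}

\begin{lemma}\label{lem:far}
For each $\delta>0$ there are $\delta_1\in(0,\delta/4)$ and $E=C\ell^3$ such that the following holds on $\cE$ for large $N$. Let $j\in J$ and $y\in B(Nz_0,\delta_1N)$. Let $q$ belong to a longest $j$-chain from $y$, with $|q-Nz_0|\ge\delta N/2$. Then
\begin{equation}\label{eq:valid}
h_i(q)\ge L_j(q)-E\qquad\text{for all }i\ne j .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of points of $[z_0,w_j]$ at distance at least $\delta/2$ from $z_0$. We first show that each $z_s\in\Sigma$ has a neighbourhood $U$ such that \eqref{eq:valid} holds for all $q\in N(U\cap K)$.

Suppose that Lemma \ref{lem:trans}(c) applies at $z_s$, and let $x$ be the point it provides for $i$. For $q/N$ close to $z_s$ we have $Nx\in q+Q_i$, and $u(x)-u_j(q/N)$ is bounded below by a positive constant. By \eqref{eq:mono}, \eqref{eq:lln} and Lemma \ref{lem:L}(a),
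\[
h_i(q)\ge h(Nx)\ge Nu(x)-o(N)\ge L_j(q).
\]

The remaining possibility is the corner $w_j$ in the square case. Choose coordinates with $NK=[0,N]^2$ and $w_j=0$, and let $q=(a,b)$ with $a,b<N/72$. By \eqref{eq:E1}, $L_j(q)\le3\sqrt{ab}+C\ell$. Each of the other three closed quadrants at $q$ contains one of the rectangles
\[
[0,a]\times[N/2,N],\qquad[N/2,N]\times[0,b],\qquad[N/2,N]^2 .
\]
Each of these has area at least $36ab$. By \eqref{eq:thin} and \eqref{eq:mono}, $h_i(q)\ge3\sqrt{ab}-C\ell^3$, which gives \eqref{eq:valid}.

Finitely many of these open neighbourhoods cover $\Sigma$. Let $U_*$ be their union. By the equality case in \eqref{eq:segment} and compactness, there are $\eta_0>0$ and $\delta_1\in(0,\delta/4)$ such that
\[
u_j(p)+\varphi_j(p-z)\le u_j(z)-\eta_0
\]
whenever $|z-z_0|\le\delta_1$, $p\in K\cap(z+\overline Q_j)$, $|p-z_0|\ge\delta/2$ and $p\notin U_*$. For $y$ and $q$ as in the statement, however, \eqref{eq:geo}, \eqref{eq:E1} and Lemma \ref{lem:L} give
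\[
u_j(y/N)\le u_j(q/N)+\varphi_j(q/N-y/N)+o(1).
\]
Hence $q/N\in U_*$ for large $N$.
\end{proof}

\subsection{Induction on scales}
Suppose that $M-h$ is small compared with a scale $\rho$. We first deduce that $h$ is within $E$ of $M$ wherever one cone is the clear minimiser. We then restart the peeling from a polygon of size $\rho$. This improves the bound also at the points where several cones compete.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By compactness of $K'$, it suffices to prove the bound in a neighbourhood of $z_0$.

\emph{Step 0: constants.} Choose $c_0\in(0,1)$ and $\Lambda\ge2$, depending only on $z_0$, such that $|\xi_j|+1\le\Lambda$ for all $j$, $B(0,1/\Lambda)\subset\Pi\subset B(0,\Lambda)$, and the following hold.
\begin{enumerate}
\item[(i)] $\ip{\xi_i}{d_j}\le1-c_0$ for $i\in J$ and $j\ne i$.
\item[(ii)] For $j\in J$ and $i\ne j$, there is a unit vector $v_{ji}\in\overline Q_i$ with $\ip{\xi_j}{v_{ji}}\le-c_0$.
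\item[(iii)] For distinct $i,j\in J$ and all $v\in\overline Q_j$,
\[
\ip{\xi_j-\xi_i}v+\Lambda\big(\ip{\xi_j}v-\varphi_j(v)\big)\ge c_0|v|.
\]
\end{enumerate}
Property (i) is Lemma \ref{lem:trans}(b), and (ii) follows from \eqref{eq:dual}. For (iii), the bracket is non-negative and vanishes only on the ray through $d_j$, by \eqref{eq:amgm}. On that ray the first term is positive, by Lemma \ref{lem:trans}(b). Compactness of the set of unit vectors in $\overline Q_j$ then gives (iii).

Put
\[
c_1=\frac{c_0}{2\Lambda},\qquad c_2=\frac{c_1}{4\Lambda},\qquad\eta=\frac{c_0c_2}{12},\qquad\e=\frac\eta8 .
\]
Take $\delta$ from Proposition \ref{prop:lin}, and write $\cB=B(Nz_0,\delta N)$. By Lemma \ref{lem:L}(b), we may decrease $\delta$ so that $B(z_0,\delta)\subset\inte K$ and $M=\min_{j\in J}L_j$ on $\cB$. Take $\delta_1$ and $E$ from Lemma \ref{lem:far}. We work on the intersection of $\cE$ with the event \eqref{eq:lin}. The rest of the proof is deterministic.

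Fix any $z\in B(Nz_0,\delta_1N/2)$, and consider the statement
\begin{equation}\tag{$\mathrm H_\rho$}
M(x)-h(x)\le\eta\max\{\rho,|x-z|\}\qquad\text{for all }x\in\cB .
\end{equation}
It holds for $\rho=\delta_1N/4$, by \eqref{eq:lln} and Lemma \ref{lem:L}(a). We show that $(\mathrm H_\rho)$ implies $(\mathrm H_{\rho/2})$ whenever
\[
C_*\ell^3\le\rho\le\delta_1N/4,
\]
where $C_*$ is a large constant. Iterating this gives $M(z)-h(z)\le\eta C_*\ell^3$, which proves the theorem. Assume $(\mathrm H_\rho)$ from now on.

\emph{Step 1: points where one cone is the clear minimiser.} Call $y\in B(z,2\rho)$ \emph{pure} if there is $j\in J$ such that $L_i(y)\ge L_j(y)+c_1\rho$ for all $i\in J\setminus\{j\}$. We claim that
\begin{equation}\label{eq:pure}
h(y)\ge M(y)-E\qquad\text{for every pure }y .
\end{equation}

Put $q_0=y$, and let $q_1,\dots,q_k$ be a longest $j$-chain from $y$. Then $L_j(q_p)=k-p$. It suffices to verify \eqref{eq:valid} at each $q_p$. Indeed, $h(q_k)\ge0$ and $h_j(q_p)\ge h(q_{p+1})+1$. Backward induction in \eqref{eq:dpp} then gives $h(q_p)\ge L_j(q_p)-E$ for all $p$.

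Since $y\in B(Nz_0,\delta_1N)$, Lemma \ref{lem:far} covers the points with $|q_p-Nz_0|\ge\delta N/2$. Let $q$ be one of the others, possibly $y$ itself. Put $v=q-y$ and $\sigma=\rho+|v|$, and note that $\sigma\le\delta N$. We bound $L_j(y)-L_j(q)$ from below by \eqref{eq:lin}, and from above by \eqref{eq:geo} and \eqref{eq:E1}. This gives
\[
\ip{\xi_j}v-\varphi_j(v)\le2\e|v|+C\ell .
\]
By (iii) and \eqref{eq:lin}, for every $i\in J\setminus\{j\}$,
\begin{equation}\label{eq:gap}
\begin{aligned}
L_i(q)-L_j(q)&\ge L_i(y)-L_j(y)+(c_0-2\Lambda\e-2\e)|v|-C\ell\\
&\ge c_1\sigma-C\ell .
\end{aligned}
\end{equation}

Now let $i\ne j$ be any index, active or not, and put $x'=q+c_2\sigma v_{ji}$. This point lies in $\cB\cap(q+\overline Q_i)$. By (ii), \eqref{eq:lin} and \eqref{eq:gap},
\begin{align*}
L_j(x')&\ge L_j(q)+\tfrac12c_0c_2\sigma-C\ell,\\
L_{i'}(x')&\ge L_j(q)+(c_1-\Lambda c_2)\sigma-C\ell\qquad\text{for }i'\in J\setminus\{j\}.
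\end{align*}
Because $\sigma\ge C_*\ell^3$, these bounds imply
\[
M(x')\ge L_j(q)+\tfrac14c_0c_2\sigma=L_j(q)+3\eta\sigma .
\]
Also $|x'-z|\le3\sigma$, so $(\mathrm H_\rho)$ gives $h(x')\ge L_j(q)$. By \eqref{eq:mono}, $h_i(q)\ge L_j(q)$. This verifies \eqref{eq:valid} and proves \eqref{eq:pure}.

\emph{Step 2: a lower bound on a polygon.} Let $x\in B(z,\rho)$ and $r=\rho/\Lambda$, so that $x+r\Pi\subset B(z,2\rho)$. Put $\theta=\e\rho+C\ell$. For $y=x+rp$ with $p\in\Pi$, estimate \eqref{eq:lin} gives
\begin{equation}\label{eq:poly}
L_i(y)\ge M(x)-r\ip{\xi_i}p-\theta\qquad\text{for }i\in J .
\end{equation}
Checking the vertices of $\Pi$ with (i), we find that
\[
\ip{\xi_i}p\le1,\qquad\ip{\xi_i+\xi_j}p\le2-c_0\qquad\text{for }i,j\in J,\ i\neq j.
\]

If $y$ is pure, then \eqref{eq:pure} and \eqref{eq:poly} give $h(y)\ge M(x)-r-\theta-E$.

If $y$ is not pure, there are distinct $i,j\in J$ with $L_j(y)=M(y)$ and $L_i(y)<M(y)+c_0r/2$. Adding \eqref{eq:poly} for these two indices gives
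\[
M(y)\ge M(x)-r+\tfrac14c_0r-\theta .
\]
By $(\mathrm H_\rho)$, we have $M(y)-h(y)\le2\eta\rho\le c_0r/4$. So in both cases
\[
h\ge M(x)-r-\theta-E\qquad\text{on }x+r\Pi .
\]

\emph{Step 3: restarting the peeling.} Proposition \ref{prop:polygon} and Young's inequality now give
\[
M(x)-h(x)\le\theta+E+Cr^{5/7}\ell^{6/7}\le2\e\rho+C\ell^3\le\eta\rho/2,
\]
provided $C_*$ is large. This holds for every $x\in B(z,\rho)$. Outside that ball, $(\mathrm H_{\rho/2})$ coincides with $(\mathrm H_\rho)$. The induction step is complete.
\end{proof}

\section{The optimal rate and the limit laws}\label{sec:laws}

To transfer distributional statements to a fixed sample size, we use monotonicity. A sample of $n$ uniform points can be coupled with Poisson processes on $K$ of intensities $n\pm n^{3/5}$ so that it lies between them, except with probability at most $Ce^{-cn^{1/5}}$. The corresponding values of $N$ are $\sqrt n+O(n^{1/10})$, and $n^{1/10}=o(n^{1/6})$. Since $h$ and $D$ are monotone in the sample, it is enough to work in the Poisson model.

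\subsection{The rate of convergence}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Near each $z_0\in K'$, only the indices active at $z_0$ contribute to $M$, by Lemma \ref{lem:L}(b). Parts (a) and (c) of that lemma and compactness give $|M(Nz)-Nu(z)|\le C\omega$ on $K'$. The first assertion now follows from Theorem \ref{thm:main}.

For the second, fix $z\in K'$. For each active $j$, subdivide $[z,w_j(z)]$ as in the proof of Lemma \ref{lem:L}(c). The GUE Tracy--Widom law has unbounded support. Hence, for each piece $[x,y]$, the event
\[
G_j(Nx,Ny)\ge N\varphi_j(y-x)+2N^{1/3}
\]
has probability bounded away from zero. There are finitely many such events, and all are increasing in $Y$. By the Harris--FKG inequality, their intersection has probability bounded away from zero. On this intersection, outside an event of vanishing probability, $M(Nz)\ge Nu(z)+2N^{1/3}$. Theorem \ref{thm:main} and the coupling above give the claim.

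For the last assertion, the upper bound on $D$ follows from \eqref{eq:trivial} and Lemma \ref{lem:L}(a). The function $u$ vanishes on $\partial K$, since by \eqref{eq:tile} some cone $z+Q_j$ misses $K$ at each boundary point $z$. So $u$ has an interior maximiser, and the lower bound is the first assertion at that point.
\end{proof}

\subsection{The number of orthogonal convex layers}

\begin{proof}[Proof of Theorem \ref{thm:law}]
In both geometries all four indices are active at the origin. Numbering the quadrants counterclockwise, we have
\[
\xi_1=-\xi_3=(1,1),\qquad\xi_2=-\xi_4=(-1,1).
\]
In (a), $u(0)=1$. In (b), $u(0)=2^{-1/2}$, and the origin is regular because each $w_j$ is the midpoint of a side. In both cases, Section \ref{sec:comp} bounds $M-h$ on a neighbourhood of the origin of size proportional to $N$. Concavity gives $u(z)\le u(0)-|z|$ on $K$.

Put
\[
W=\max_j|L_j(0)-Nu(0)|,\qquad Z=\tfrac12\min\{L_1(0)+L_3(0),\,L_2(0)+L_4(0)\}.
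\]
By Lemma \ref{lem:L}, $W\le C\omega$ w.o.p. Consider the function
\[
F(y)=\min_j\big(L_j(0)-\ip{\xi_j}y\big).
\]
Averaging opposite indices shows that $F\le Z$. Equality holds at the point $y_*$ defined by
\[
\ip{\xi_1}{y_*}=\tfrac12(L_1(0)-L_3(0)),\qquad\ip{\xi_2}{y_*}=\tfrac12(L_2(0)-L_4(0)),
\]
and $|y_*|\le W$. We also have $F(y)\le Nu(0)+W-|y|$ and $Z\ge Nu(0)-W$.

Fix $\e\in(0,1/2)$. By Proposition \ref{prop:lin}, w.o.p. $|M(y)-F(y)|\le\e|y|+C\ell$ on $B(0,\delta N)$. The bound on $M-h$ at $y_*$ then gives
\[
D\ge h(y_*)\ge Z-\e W-C\ell^3 .
\]
For an upper bound we consider three regions of $NK$.
\begin{itemize}
\item If $|y|\le4W$, then $M(y)\le Z+4\e W+C\ell$.
\item If $4W<|y|\le\delta N$, then $M(y)\le Nu(0)+W-|y|/2+C\ell\le Z+C\ell$.
\item If $|y|>\delta N$, then Lemma \ref{lem:L}(a) gives $M(y)\le Nu(0)-\delta N+C\omega\le Z$.
\end{itemize}
Since $D\le1+\max M$, we conclude that for every $\e\in(0,1/2)$, w.o.p.,
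\begin{equation}\label{eq:DZ}
|D-Z|\le4\e W+C_\e\ell^3 .
\end{equation}
The quadrants are disjoint, so $L_1(0),\dots,L_4(0)$ are independent and identically distributed.

In case (a), $L_j(0)$ has the law of $G_a$ with $a=N^2/4$. Therefore
\[
\frac{L_j(0)-N}{(N/2)^{1/3}}\longrightarrow\chi_j
\]
in distribution, and by \eqref{eq:tail} all moments of $W/N^{1/3}$ are bounded. Off the event \eqref{eq:DZ}, both $D$ and $Z$ are at most the number of points of $X$. Taking the exponent in the definition of w.o.p. large and then letting $\e\to0$, we see that $(D-Z)/N^{1/3}\to0$ in every $L^p$. Hence
\[
\frac{D-N}{\frac12(N/2)^{1/3}}\longrightarrow\zeta
\]
in distribution and with all moments. The coupling at the start of this section preserves both the limit law and the moment bounds. This proves the assertions about $D_n$.

For $z\in\inte K$, the variables $L_j(Nz)$ are independent, and $L_j(Nz)$ has the law of $G_a$ with $\sqrt a=Nu_j(z)/2$. The assertion about $h_n(z)$ follows from Theorem \ref{thm:main}.

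In case (b), $L_j(0)$ is the length of a longest increasing sequence in the triangle $\{x,y\ge0,\ x+y\le T\}$, where $T=N/\sqrt2$. By the point-to-line theorem of Baik and Rains \cite{BR} (see also \cite{PS}),
\[
\frac{L_j(0)-T}{\frac12T^{1/3}}
\]
converges in distribution to the GOE Tracy--Widom law. Thus $W/N^{1/3}$ is tight, and \eqref{eq:DZ} shows that $(D-Z)/N^{1/3}\to0$ in probability. It follows that $(D-T)/(\frac14T^{1/3})\to\zeta$ in distribution. Since $\frac14T^{1/3}=2^{-13/6}N^{1/3}$, this proves (b).
\end{proof}

\end{document}
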